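\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Rnum{\mathbb{R}}
\def\Hp{\mathbb{H}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\R{\mathcal{R}}
\def\thmtitle#1{{\rm(}{\bf #1}{\rm)}}

\begin{document}
\allowdisplaybreaks[3]

\title{Global solutions and long-time asymptotics for\\ a family of $U(1)$-invariant peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global smooth solutions that vanish at spatial infinity are constructed for every member of the family of integrable $U(1)$-invariant peakon equations from the NLS hierarchy.
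Their initial data are one-sided: in the mass variable they extend holomorphically to a half-plane.
Within this class, global solutions with momentum in $L^p$ exist if and only if $p>4$.
The long-time behaviour of the constructed solutions is determined, in amplitude and phase and uniformly on the line, by an explicit solution of a complex Burgers equation. It is self-similar for data with power-like tails.
For a class of periodic perturbations of plane waves, one-sidedness is necessary and sufficient for global existence.
\\

\noindent
2020 Mathematics Subject Classification: 35Q53, 35A01, 35B40, 35B44

\noindent
\textit{Keywords}: $U(1)$-invariant peakon equation, NLS hierarchy, global existence, long-time asymptotics, blow-up, complex Burgers equation.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CamHol}
\begin{equation*}
m_t+um_x+2u_xm=0,\quad m=u-u_{xx}
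\end{equation*}
is the prototype of an integrable equation with peaked solitary waves.
Some of its smooth solutions break in finite time, while others, such as those whose momentum $m$ has one sign, exist for all time \cite{ConEsc,McK}.

Its cubic relative is the FORQ or modified CH (mCH) equation \cite{Fok,Fuc,OlvRos,Qia}
\begin{equation*}
m_t+((u^2-u_x^2)m)_x=0 .
\end{equation*}
Here even a positive momentum can blow up, and many sufficient conditions for this are known \cite{GLOQ,CLQZ,GaoLiu}.
Global existence and long-time asymptotics have been obtained on a nonzero background by Riemann-Hilbert methods \cite{YFL,BKS}; see \cite{KST} for a two-component version.

The NLS hierarchy gives rise to two complex equations of the same kind, the Hirota-type and the NLS-type peakon equations \cite{XiaQia,AncMob}.
Anco, Chang and Szmigielski \cite{ACS} showed that they are the cases $\theta=0$ and $\theta=\pi/2$ of the integrable $U(1)$-invariant family
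\begin{equation}\label{eq}
m_t+(\Re(e^{i\theta}Q)m)_x-i\,\Im(e^{i\theta}Q)m=0,\quad
Q=(u-u_x)(\bar u+\bar u_x),\quad m=u-u_{xx},
\end{equation}
where $\theta\in[0,\pi)$.
Anco, He and Qiao \cite{AHQ} studied its Cauchy problem.\footnote{In \cite{AHQ}, $Q$ is printed as the complex conjugate of the expression in \eqref{eq}. We follow \cite{ACS}. This is the version that has the Lax pair and that reduces to the Hirota-type and NLS-type equations displayed in both papers. No result of \cite{AHQ} is used in our proofs.}
They obtained local well-posedness in the Besov spaces $B^s_{p,r}$ and a sufficient condition for blow-up, and they listed long-time asymptotics as an open problem.
That problem presupposes an answer to a more basic question:
does \eqref{eq} have a nonzero strong solution that vanishes at infinity and exists for all $t\ge0$?
To our knowledge none was known, for any $\theta$.
The asymptotics in \cite{ccCH} concern the Hirota-type equation with an added linear dispersion term.

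In the present paper we show that the answer is yes for every $\theta$, in every space $B^s_{p,r}$ with $p>4$, and we find the long-time asymptotics of these solutions.
We also prove that the exponent $4$ is sharp in the class of data that we use.

The mechanism is as follows.
Although \eqref{eq} involves both $u$ and $\bar u$, it becomes holomorphic when the complex position $x+i\arg m$ is taken as the unknown and the mass $y=\int|m|\,\d x$ as the independent variable.
For a range of plane waves, Fourier modes in $y$ of one sign are damped and those of the other sign grow.
Data that extend holomorphically to a half-plane in $y$ never excite the growing modes.
Their long waves follow a complex Burgers equation, which is globally solvable when its characteristics flow out of the half-plane.
The characteristic velocity has size $|m|^3$, and the outflow condition prevents it from decaying faster than $1/|y|$. This is the origin of the exponent $4$.
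The main analytical difficulty is that the damping of short waves tends to zero with the wavelength, so that there is no smoothing.
We overcome it by an energy estimate on a slowly shrinking half-plane, with a weight carried by the complex characteristics.

Several ingredients have precedents.
The complex position was introduced in \cite{ACS} for the multi-peakon ODEs, and a Lagrangian formulation of the mCH equation was studied in \cite{GaoLiu}.
One-sided Fourier spectra go back to Gasymov \cite{Gas}. They have been used for both blow-up \cite{BonWei} and global existence \cite{NakWan} in equations whose nonlinearity is holomorphic from the outset.
The solution of the complex Burgers equation by characteristics in a half-plane, and the role of the sign condition, are familiar from free probability and the Dyson equation \cite{BerVoi,Bia,CasCor,GGL}.

The paper is organized as follows.
Section~\ref{sec:main} states the results.
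Section~\ref{sec:lag} derives the holomorphic form of the equation, and Section~\ref{sec:app} constructs approximate solutions.
Global existence and the asymptotics are proved in Sections~\ref{sec:global} and~\ref{sec:asym}.
Sections~\ref{sec:blow} and~\ref{sec:per} treat blow-up and perturbations of plane waves.
Section~\ref{sec:conclude} contains concluding remarks, and the Appendix collects some elementary estimates.

\section{Main Results}\label{sec:main}

We use the notation
\begin{equation*}
\eps=e^{i\theta},\quad \chi=\tfrac13(\theta-\tfrac\pi2)\in[-\tfrac\pi6,\tfrac\pi6),\quad \mu=e^{3i\chi}=-i\eps,\quad \Hp=\{z:\Re z>0\}.
\end{equation*}
A \emph{strong solution} on $[0,T^*)$ is a $C^1$ solution $m$ of \eqref{eq}, with $u=\frac12e^{-|x|}*m$, such that $m$ and $m_x$ are bounded on $[0,t]\times\Rnum$ for each $t<T^*$.
It is \emph{global} if $T^*=\infty$.
It \emph{blows up} if $T^*<\infty$ and $\|m(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$.

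Initial data will be described in the mass variable.
Call a smooth complex function $W_0$ on $\Rnum$ \emph{admissible} if
\begin{equation*}
\inf\Re W_0>0,\qquad |\partial_y^kW_0|\le C_k(\Re W_0)^{k+1}\quad(k\ge0).
\end{equation*}
It determines an initial momentum $m_0$ by
\begin{equation}\label{data}
X_0(y)=\int_0^yW_0,\qquad m_0(\Re X_0(y))=\frac{e^{i\Im X_0(y)}}{\Re W_0(y)} .
\end{equation}
Equivalently, $y=\int_0^x|m_0|$ and $W_0=(1+i\partial_x\arg m_0)/|m_0|$.
Note that
\begin{equation}\label{Lp}
\|m_0\|_{L^p}^p=\int_\Rnum(\Re W_0)^{1-p}\,\d y .
\end{equation}
By Lemma~\ref{lem:equiv} below, each admissible datum has a unique maximal strong solution, which either is global or blows up.

\begin{defi}
An admissible datum is \emph{one-sided} if $W_0(y)=F(iy)$, where $F$ is continuous on $\overline\Hp$ and holomorphic in $\Hp$, with $\Re F>0$.
\end{defi}

\begin{theo}\label{thm:global}
\thmtitle{Global existence}
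For every $\nu\in(0,1)$ there is $d_0(\nu)$ with the following property.
Let $\theta\in[0,\pi)$ and $d\ge d_0$, and let $F$ be holomorphic in $\{\Re z>-d\}$ with
\begin{equation}\label{sector}
|F|\ge1,\qquad |\arg F-\chi|<\nu\pi/6 .
\end{equation}
Then $W_0(y)=F(iy)$ is admissible and the corresponding solution of \eqref{eq} is global.
If $m_0\in L^p$, $1\le p\le\infty$, then $m\in C^\infty([0,\infty);B^s_{p,r})$ for all $s\in\Rnum$ and $1\le r\le\infty$.
\end{theo}

The function $F$ need not be close to a constant, and $m_0$ vanishes at infinity whenever $F(iy)\to\infty$.
The amplitude is unrestricted, since $m(t,x)\mapsto am(a^2t,x)$ is a symmetry of \eqref{eq} for $a>0$.

\begin{theo}\label{thm:asym}
\thmtitle{Long-time asymptotics}
Let $F$ be as in Theorem~\ref{thm:global}.

{\rm(i)} For $t\ge0$ and $y\in\Rnum$, let $\zeta$ be the unique solution of $\zeta=iy+2\mu tF(\zeta)^{-3}$ with $\Re\zeta>-d$. Define $m^\flat$ on $[0,\infty)\times\Rnum$ by
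\begin{equation}\label{flat}
X^\flat=-i\int_0^\zeta F+3\eps tF(\zeta)^{-2},\qquad
m^\flat(t,\Re X^\flat)=\frac{e^{i\Im X^\flat}}{\Re F(\zeta)} .
\end{equation}
Then
\begin{equation*}
\sup_{x\in\Rnum}\Big|\frac{m(t,x)}{m^\flat(t,x)}-1\Big|\le C(\nu)\,(d+t)^{-1/3}.
\end{equation*}

{\rm(ii)} Suppose also that $F(z)/z^\gamma\to b\ne0$ as $z\to\infty$ in $\overline\Hp$, where $0<\gamma<\frac13$. Then
\begin{equation*}
t^{\frac{\gamma}{1+3\gamma}}\,\big|m\big(t,t^{\frac{1+\gamma}{1+3\gamma}}x\big)\big|\to M(x)\quad\text{as } t\to\infty,
\end{equation*}
uniformly in $x\in\Rnum$. The profile $M$ is given parametrically by
\begin{equation}\label{profile}
M=\frac1{\Re(b\xi^\gamma)},\qquad x=\Re\Big(\frac{-ib\,\xi^{1+\gamma}}{1+\gamma}+\frac{3\eps}{b^2\xi^{2\gamma}}\Big),
\end{equation}
where $\xi=\xi(\eta)$, $\eta\in\Rnum$, is the unique solution in $\Hp$ of $\xi=i\eta+2\mu b^{-3}\xi^{-3\gamma}$.
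\end{theo}

The next theorem limits the possible decay rates. It also shows what happens when $F$ crosses an edge $|\arg F-\chi|=\pi/6$ of the sector, where $\Re(\mu F^{-3})$ changes sign.

\begin{theo}\label{thm:blow}
\thmtitle{Blow-up}
Let $\theta\in[0,\pi)$ and let $W_0(y)=F(iy)$ be one-sided.

{\rm(i)} If $m_0\in L^4$, then the solution blows up.

{\rm(ii)} Suppose that $\Re F(r)\ge cr^\gamma$ for all large real $r$, with $c>0$ and $0<\gamma<1$, and that $\Re(\mu F^{-3})<0$ at some point of $\Hp$.
Then the solution with datum $F(iy/\Lambda)$ blows up for all sufficiently large $\Lambda$.
\end{theo}

\begin{coro}\label{cor}
\thmtitle{Sharp threshold}
For every $\theta$, there is a one-sided datum with $m_0\in L^p$ whose solution is global if and only if $p>4$.
\end{coro}

\begin{proof}
For $p>4$, choose $\frac1{p-1}<\gamma<\frac13$ and $F(z)=e^{i\chi}(1+d+z)^\gamma$ with $d\ge d_0(3\gamma)$.
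Then \eqref{sector} holds with $\nu=3\gamma$, and $m_0\in L^p$ by \eqref{Lp}.
For $p\le4$, the bounded function $m_0$ lies in $L^4$, and Theorem~\ref{thm:blow}(i) applies.
\end{proof}

In this example $|m_0(x)|\asymp|x|^{-\gamma/(1+\gamma)}$ for large $|x|$, and $\|m(t)\|_{L^\infty}\asymp t^{-\gamma/(1+3\gamma)}$ for large $t$.

Finally, we show that one-sidedness is forced by the dynamics near plane waves.
A constant $W_0=L$ corresponds to the plane wave $m_0=(\Re L)^{-1}e^{ix\,\Im L/\Re L}$.

\begin{theo}\label{thm:per}
\thmtitle{Dichotomy near plane waves}
Let $L\neq0$ satisfy $|\arg L-\chi|<\pi/6$. There are $b,\delta>0$ with the following property. If
\begin{equation*}
W_0(y)=L+\sum_{k\ne0}c_ke^{-iky}\ \text{ is admissible and }\ \sum_{k>0}|c_k|e^{bk}\le\delta,
\end{equation*}
then the solution is global if and only if $c_k=0$ for all $k<0$, that is, if and only if $W_0$ is one-sided.
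\end{theo}

\section{Holomorphic form of the equation}\label{sec:lag}

For a continuous function $W(y)$ with $\inf\Re W>0$, put
\begin{equation}\label{ab}
\alpha[W](y)=\int_y^\infty e^{-\int_y^{y'}W}\d y',\qquad
\beta[W](y)=\int_{-\infty}^y e^{-\int_{y'}^{y}W}\d y' .
\end{equation}
These are the unique bounded solutions of $(W-\partial_y)\alpha=1$ and $(W+\partial_y)\beta=1$. Hence $(\alpha\beta)_y=\alpha-\beta$.
We will see that \eqref{eq} is equivalent to
\begin{equation}\label{W}
W_t=\eps(\alpha[W]-\beta[W]).
\end{equation}
We also consider \eqref{W} for functions of $z=\sigma+iy$, applying \eqref{ab} on each vertical line. The physical line is $\sigma=0$, and $\partial_y=i\partial_z$ on holomorphic functions.
Equation \eqref{W} is invariant under
\begin{equation}\label{scale}
W(t,z)\mapsto AW(t/A^2,Az),\quad A>0 .
\end{equation}

Let $\Omega$ be a vertical line, a closed vertical strip or a closed right half-plane. Let $\mathcal A(\Omega)$ be the Banach space of bounded continuous functions on $\Omega$ that are holomorphic in its interior.

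\begin{lemm}\label{lem:ode}
Let $W_0$ be continuous on $\Omega$ and holomorphic in its interior, with $\Re W_0\ge c>0$.
Then \eqref{W} has a unique solution with $W-W_0\in C^1([0,t_c];\mathcal A(\Omega))$ and $\Re W\ge c/2$, where $t_c>0$ depends only on $c$.
\end{lemm}

\begin{proof}
If $\Re W,\Re\tilde W\ge c/2$, then \eqref{ab} gives $|\alpha[W]|\le2/c$ and $|\alpha[W]-\alpha[\tilde W]|\le4c^{-2}\sup|W-\tilde W|$.
Moreover $\alpha[W]$ is holomorphic when $W$ is, and the same statements hold for $\beta$.
Thus \eqref{W} is an ODE for $W-W_0$ in $\mathcal A(\Omega)$ with a bounded Lipschitz vector field.
\end{proof}

In particular, a solution of \eqref{W} can be continued unless $\inf\Re W\to0$.

\begin{lemm}\label{lem:equiv}
Let $W_0$ be admissible, and let $W$ be the maximal solution of \eqref{W} on the physical line, with lifespan $T^*$.
Then the unique maximal strong solution of \eqref{eq} with datum \eqref{data} is given for $t<T^*$ by
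\begin{equation}\label{recon}
X=X_0+\eps\int_0^t\alpha\beta\,\d t',\qquad m(t,\Re X)=\frac{e^{i\Im X}}{\Re W}.
\end{equation}
It blows up if $T^*<\infty$.
If $m_0\in L^p$, then $m\in C^\infty([0,T^*);B^s_{p,r})$ for all $s$ and $r$.
\end{lemm}

\begin{proof}
Let $m$ be a strong solution.
Along the flow of the velocity $\Re(\eps Q)$, equation \eqref{eq} says that $|m|\,\d x$ is transported and that $\arg m$ changes at the rate $\Im(\eps Q)$.
Label the trajectories by the initial mass $y$, and put $X=x+i\arg m$ and $W=X_y$.
Then $\d y=|m|\,\d x$, $\Re W=1/|m|$ and $X_t=\eps Q$.
From $u=\frac12e^{-|x|}*m$ we get
\begin{equation*}
u-u_x=\int_{-\infty}^xe^{x'-x}m\,\d x'=e^{i\Im X}\beta,\qquad
\bar u+\bar u_x=\int_x^\infty e^{x-x'}\bar m\,\d x'=e^{-i\Im X}\alpha .
\end{equation*}
Hence $Q=\alpha\beta$, and \eqref{recon} and \eqref{W} follow. This proves uniqueness.

Conversely, let $W$ solve \eqref{W}.
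On compact subintervals of $[0,T^*)$, $W-W_0$ is bounded and $\Re W$ is bounded below, so $|W|\asymp\Re W\asymp\Re W_0$.
Suppose $|\partial_y^jW|\le C|W|^{j+1}$ for $j<k$.
The equations for $\alpha$ and $\beta$ give $|\partial_y^k\alpha|+|\partial_y^k\beta|\le C|W|^k$, and integrating \eqref{W} in time gives $|\partial_y^kW|\le C|W|^{k+1}$.
Define $m$ by \eqref{recon}. Since $\partial_x=(\Re W)^{-1}\partial_y$, we obtain $|\partial_x^km|\le C_k|m|$ for all $k$.
Reversing the computation above shows that $m$ solves \eqref{eq}.
By \eqref{Lp}, all $x$-derivatives of $m$ are locally bounded in time with values in $L^p$, and by \eqref{eq} so are all mixed derivatives.
Finally, $\|m\|_{L^\infty}=1/\inf\Re W$.
\end{proof}

\section{Approximate solutions}\label{sec:app}

In Sections~\ref{sec:app}--\ref{sec:asym}, $F$ satisfies \eqref{sector}, $d\ge16$, and $T=d+t$. We work in the region $t\ge0$, $\Re z>-1$.
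Constants $c,C$ depend only on $\nu$, and constants such as $C_N$ also depend on the indicated index.
None of them depends on $d$, $F$ or $\theta$.

Put $G=\mu F^{-3}$. Since $|\chi|\le\pi/6$, condition \eqref{sector} gives
\begin{equation}\label{signs}
\Re F\ge\tfrac12|F|,\qquad \Re(\mu\bar F)\ge c|F|,\qquad |G|\le1,\qquad |\arg G|<\nu\pi/2 .
\end{equation}

\subsection{Complex characteristics}

The map $\zeta\mapsto z+2tG(\zeta)$ sends $\{\Re\zeta>-d\}$ into a relatively compact subset of itself.
It therefore has a unique fixed point $\zeta=\zeta(t,z)$, by Lemma~\ref{lem:half}(iii).
Define
\begin{equation*}
U=F(\zeta),\qquad \ell=d+\Re\zeta,\qquad \tau=\ell|U|^3,\qquad h=\frac1{\ell|U|}=\frac{|U|^2}{\tau}.
\end{equation*}
Here $\ell$ and $\tau$ are the local length and time scales, and $h$ is the small parameter.
As a function of $(t,z)$, the symbol $G$ will mean $G(\zeta)=\mu U^{-3}$.
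From $\ell=d+\Re z+2t\,\Re G$ and \eqref{signs} we get
\begin{equation}\label{scales}
\ell\ge d/2,\qquad 2t\,\Re G\le\ell,\qquad \tau\ge cT,\qquad h\le\min(2/d,\tau^{-1/3}).
\end{equation}
Lemma~\ref{lem:half}(i), applied to $F$ and to $G^{1/\nu}$, gives
\begin{equation*}
|F^{(j)}(\zeta)|\le C_j|U|\ell^{-j},\qquad
|G'(\zeta)|\le\frac{\nu|G|}{\ell}\cos\Big(\frac{\arg G}{\nu}\Big)\le\frac{\nu\,\Re G}{\ell}.
\end{equation*}
Hence $q:=\partial z/\partial\zeta=1-2tG'(\zeta)$ satisfies
\begin{equation}\label{q}
|q|\ge1-\nu,\qquad |\partial_\zeta^jq|\le C_j\ell^{-j}\quad(j\ge0).
\end{equation}
It follows that $\zeta$ is holomorphic in $z$ and smooth in $t$, with $\zeta_t=2G\zeta_z$.
The functions $U,\ell,\tau,h$ are constant along the characteristics $z=\zeta-2tG(\zeta)$, which move to the left. The gradients of their logarithms are at most $C/\ell$.
In particular, $U$ solves the complex Burgers equation
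\begin{equation}\label{burgers}
U_t=2\mu U^{-3}U_z=\eps\,\partial_y(U^{-2}),\qquad U|_{t=0}=F.
\end{equation}

\subsection{Corrections of higher order}

For a nonvanishing function $V$, put $a_k[V]=(V^{-1}\partial_y)^kV^{-1}$. The following sums telescope:
\begin{equation}\label{tele}
(V\mp\partial_y)\sum_{k=0}^{2N}(\pm1)^ka_k=1\mp\partial_ya_{2N}.
\end{equation}

\begin{prop}\label{prop:app}
Let $N\ge1$, and let $d$ be sufficiently large in terms of $\nu$ and $N$.
There is a function $V$, holomorphic in $z$, with $V|_{t=0}=F$ and $\Re V\ge|U|/3$, such that
\begin{gather}
|V-U|\le C_Nh^2|U|\le h|U|,\qquad |V_z|\le C|U|/\ell,\qquad |V_t|+|V_{tz}|\le C_N,\label{V1}\\
|\alpha[V]-a_0-a_1|+|\beta[V]-a_0+a_1|\le C_Nh^2/|U|,\label{V2}
\end{gather}
and the residual $\R=V_t-\eps(\alpha[V]-\beta[V])$ satisfies $|\R|\le C_N\tau^{-2N/3}$.
\end{prop}

\begin{proof}
Write $f\in S(a,n)$ if $f$ is continuous in $t$, holomorphic in $z$, and
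\begin{equation*}
|\partial_z^jf|\le C_{N,j}|U|^ah^n\ell^{-j}\quad(j\ge0).
\end{equation*}
By \eqref{q}, it is equivalent to use derivatives with respect to $\zeta$.
The indices add under multiplication, and $\partial_z$ maps $S(a,n)$ to $S(a+1,n+1)$.
We have $U\in S(1,0)$. If $V\in S(1,0)$ and $|V|\ge|U|/2$, then $a_k[V]\in S(-1,k)$.

Consider the linearization of \eqref{burgers},
\begin{equation}\label{lin}
f_t-2\partial_z(Gf)=g,\qquad f|_{t=0}=0 .
\end{equation}
In the variables $(t,\zeta)$ it reads $\partial_t(qf)=qg$.
Backward characteristics stay in $\Re z>-1$, and $t\le C\tau=C|U|^2/h$.
Therefore $g\in S(a,n)$ implies $f\in S(a+2,n-1)$.

Let $P(V)=2\eps(a_1+a_3+\dots+a_{2N-1})[V]$, and note that $2\eps a_1[V]=-\mu\partial_z(V^{-2})$.
We construct functions $V_n$, $1\le n\le N$, with
\begin{equation*}
V_n-U\in S(1,2),\qquad \R_n:=\partial_tV_n-P(V_n)\in S(-1,2n+1).
\end{equation*}
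For $d$ large, the first property gives $|V_n-U|\le h|U|$ and $\Re V_n\ge|U|/3$.
By \eqref{burgers} we may take $V_1=U$.
Given $V_n$, solve \eqref{lin} with $g=-\R_n$, so that $f\in S(1,2n)$, and put $V_{n+1}=V_n+f$. Then
\begin{equation*}
\R_{n+1}=\mu\partial_z\big((V_n+f)^{-2}-V_n^{-2}+2U^{-3}f\big)-2\eps\sum_{\substack{3\le k<2N\\ k\text{ odd}}}\big(a_k[V_n+f]-a_k[V_n]\big).
\end{equation*}
The first bracket lies in $S(-2,2n+2)$, and the $k$th term of the sum lies in $S(-1,2n+k)$.
Thus $\R_{n+1}\in S(-1,2n+3)$.

Take $V=V_N$. Then $V-U\in S(1,2)$ and $V_t\in S(-1,1)$, which give \eqref{V1} for $d$ large.
By \eqref{tele} and Lemma~\ref{lem:res} with the weight $h^{-2N-1}$, the functions $\alpha[V]$ and $\beta[V]$ differ from the two sums in \eqref{tele} by at most $C_Nh^{2N+1}/|U|$.
This gives \eqref{V2} and $|\R|\le C_Nh^{2N+1}\le C_N\tau^{-2N/3}$.
\end{proof}

\section{Global existence}\label{sec:global}

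We compare the solution $W$ of \eqref{W} with $V$ on the shrinking half-planes
\begin{equation*}
\Pi_t=\{\Re z\ge-2T^{-1/2}\}\supset\overline\Hp ,
\end{equation*}
whose boundary moves to the right with speed $T^{-3/2}$.

\begin{prop}\label{prop:main}
There is $N=N(\nu)$ such that, for $d$ sufficiently large, the solution $W$ with datum $F$ exists on $[0,t]\times\Pi_t$ for every $t\ge0$, and $|W-V|\le\tau^{-2}$ on $\Pi_t$.
\end{prop}

Put $\omega=W-V$. We first work on a time interval on which $W$ exists and
\begin{equation}\label{boot}
|\omega(t,\cdot)|\le1/T\quad\text{on }\Pi_t .
\end{equation}
On this interval $\Re W\ge|U|/4$.
The parameters are chosen in the following order.
The energy estimate will produce a constant $C_0=C_0(\nu)\geq0$.
We then take an integer $K$ with $2K\ge C_0+18$, set $N=2K$, and finally take $d$ large in terms of $K$.
It is essential that the constants denoted by $c$ and $C$ do not depend on $K$ or $N$.

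Fix $z_*\in\Pi_0$ and $A>1$, and define
\begin{equation*}
\varrho=\varrho_1\varrho_2,\qquad \varrho_1=\min(\tau,A)^{2K},\qquad \varrho_2=(T^2+|z-z_*|^2)^{-2}.
\end{equation*}
Since $\varrho_1$ is a function of $\zeta$, we have almost everywhere
\begin{equation}\label{weights}
\partial_t\varrho_1=4\Re(G\,\partial_z\varrho_1),\quad |\nabla\log\varrho_1|\le CK/\ell,\quad
\partial_t\varrho_2\le0,\quad |\nabla\log\varrho_2|\le2/T .
\end{equation}
Here $\partial_z$ and $\partial_{\bar z}$ are the Wirtinger derivatives.
Let $\|\cdot\|$ be the norm of $L^2(\Pi_t,\varrho\,\d\sigma\d y)$, and let $\|\cdot\|_\partial$ be that of $L^2(\partial\Pi_t,\varrho\,\d y)$.
For $d$ large, Lemma~\ref{lem:res} applies on every vertical line, with the weights $|U|^j$ and $\varrho^{1/2}|U|^j$, $|j|\le2$.

\subsection{The equation for the error}

Write $I_\pm=(V\pm\partial_y)^{-1}$. These operators preserve $\mathcal A(\Pi_t)$.
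Subtracting the equations for $\alpha$ and $\beta$ gives
\begin{equation}\label{diff}
\alpha[W]-\alpha[V]=-I_-(\alpha[W]\omega),\qquad \beta[W]-\beta[V]=-I_+(\beta[W]\omega).
\end{equation}
Moreover,
\begin{equation*}
(W-\partial_y)(\alpha[W]-V^{-1})=\partial_y(V^{-1})-\omega/V ,
\end{equation*}
and the right-hand side is at most $C(h+1/T)\le C|U|^2/T$ in modulus.
Thus $|\alpha[W]-V^{-1}|\le C|U|/T$, and likewise for $\beta[W]$.
By Lemma~\ref{lem:res},
\begin{equation*}
\omega_t=\eps(I_+-I_-)(\omega/V)+E_0-\R,\qquad \|E_0\|\le C\|\omega\|/T .
\end{equation*}

Define $g=I_-(\omega/V)$ and $v=I_+g$. Then
\begin{equation}\label{omv}
v_y=g-Vv,\qquad \omega=V(V^2v-v_{yy}-V_yv).
\end{equation}
Lemma~\ref{lem:res} and \eqref{omv} give
\begin{equation}\label{vbounds}
\|U^3v\|+\|U^2v_z\|+\|Uv_{zz}\|\le C\|\omega\|.
\end{equation}
The same estimate holds for $\|\cdot\|_\partial$ and for the supremum norm.
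The functions $v,v_z,v_{zz}$ are continuous up to $\partial\Pi_t$. Since $\varrho$ is integrable, these facts justify the integrations by parts below.

From $\omega/V=(V+\partial_y)g-2g_y$ and $g_y=(V+\partial_y)v_y+V_yv$ we obtain
\begin{equation*}
(I_+-I_-)(\omega/V)=-2I_+g_y=-2v_y-2I_+(V_yv).
\end{equation*}
Here $\|I_+(V_yv)\|\le C\|v/\ell\|=C\|U^3v/\tau\|\le C\|\omega\|/T$.
Using $\partial_y=i\partial_z$ and \eqref{V1}, we arrive at
\begin{align}
\omega_t&=2\mu v_z+E_1-\R, & \|E_1\|&\le C\|\omega\|/T,\label{e1}\\
\omega&=U^3v+Uv_{zz}+E_2, & |E_2|&\le Ch(|U^3v|+|Uv_{zz}|).\label{e2}
\end{align}

\subsection{Energy estimate}

Let $\E=\|\omega\|^2$. It is locally Lipschitz in $t$.
Since $h/|U|^2=1/\tau\le C/T$, estimate \eqref{vbounds} gives $\int\varrho|v_z||E_2|\le C\E/T$.
Because $v$ is holomorphic, $v_z\bar v=\partial_z|v|^2$ and $v_z\overline{v_{zz}}=\partial_{\bar z}|v_z|^2$.
Hence \eqref{e1} and \eqref{e2} yield
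\begin{equation*}
\E'\le-T^{-3/2}\|\omega\|_\partial^2+\int\varrho_2\,\partial_t\varrho_1|\omega|^2
+4\Re\int\varrho\mu\big(\bar U^3\partial_z|v|^2+\bar U\partial_{\bar z}|v_z|^2\big)+\frac{C\E}T+2\|\R\|\E^{1/2}.
\end{equation*}
We integrate by parts, using $\int_{\Pi_t}\partial_zf=\int_{\Pi_t}\partial_{\bar z}f=-\frac12\int_{\partial\Pi_t}f\,\d y$, $\partial_z\bar U=0$ and $\mu\bar U^3=G|U|^6$.
The third term becomes
\begin{equation*}
-2\int_{\partial\Pi_t}\varrho\big(\Re G\,|U^3v|^2+\Re(\mu\bar U)|v_z|^2\big)\d y
-4\int\Re(G\partial_z\varrho)|U^3v|^2-4\int\Re(\mu\,\partial_{\bar z}(\varrho\bar U))|v_z|^2 .
\end{equation*}
By \eqref{signs}, both boundary terms are dissipative. Put
\begin{equation*}
\D=\||U|^{3/2}v\|_\partial^2+\||U|^{1/2}v_z\|_\partial^2+T^{-3/2}\|\omega\|_\partial^2,
\qquad
B_1=\int\frac\varrho\tau|U^2v_z|^2,\qquad B_2=\int\frac\varrho\tau|Uv_{zz}|^2 .
\end{equation*}
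The interior terms containing $\nabla\varrho_2$ are at most $C\E/T$.
What remains of the last integral is at most $CKB_1$.
By the transport identity in \eqref{weights}, the two other terms containing derivatives of $\varrho_1$ combine into
\begin{equation}\label{cancel}
4\int\varrho_2\,\Re(G\partial_z\varrho_1)\big(|\omega|^2-|U^3v|^2\big).
\end{equation}
Now $|G\partial_z\varrho_1|\le CK\varrho_1/\tau$, while \eqref{e2} gives
\begin{equation*}
\big||\omega|^2-|U^3v|^2\big|\le(K^{-1}+CKh^2)|U^3v|^2+CK|Uv_{zz}|^2 .
\end{equation*}
For $d$ large we have $Kh\le1$, so \eqref{cancel} is at most $C\E/T+CK^2B_2$. Altogether,
\begin{equation}\label{en1}
\E'+c\D\le C\E/T+2\|\R\|\E^{1/2}+CK^2(B_1+B_2).
\end{equation}

It remains to absorb $B_1$ and $B_2$.
Apply Lemma~\ref{lem:green} to $v$ with the weight $\varrho|U|^4/\tau$, and to $v_z$ with the weight $\varrho|U|^2/\tau$.
The logarithms of both weights have gradient at most $CK/d$.
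By \eqref{vbounds}, the interior terms in that lemma are therefore at most $CK^2d^{-2}\E/T$.
The boundary term for $B_1$ is
\begin{equation*}
\int_{\partial\Pi_t}\varrho\,h\,|U|^{3/2}|v|\,|U|^{1/2}|v_z|\,\d y\le\D/d .
\end{equation*}
For $B_2$ we use $|U|^{1/2}/\tau\le\tau^{-5/6}\le CT^{-5/6}$ and \eqref{vbounds} on the boundary. Its boundary term is at most
\begin{equation*}
CT^{-5/6}\||U|^{1/2}v_z\|_\partial\|\omega\|_\partial\le CT^{-1/12}\D .
\end{equation*}
This is where the motion of the boundary is needed. Thus
\begin{equation*}
B_1+B_2\le Cd^{-1/12}\D+CK^2d^{-2}\E/T,
\end{equation*}
and for $d$ large \eqref{en1} becomes
\begin{equation}\label{en2}
\E'\le C_0\E/T+2\|\R\|\E^{1/2},\qquad C_0=C_0(\nu).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:main} and Theorem~\ref{thm:global}}

Since $N=2K$ and $K\ge6$, we have $\varrho_1|\R|^2\le C_K\tau^{-4}$, and so $\|\R\|\le C_KT^{-3}$.
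As $\E(0)=0$, inequality \eqref{en2} gives $\E^{1/2}\le C_Kd^{-2}T^{C_0/2}\le T^{C_0/2}$.
Letting $A\to\infty$, we obtain
\begin{equation}\label{L2}
\int_{\Pi_t}\tau^{2K}\varrho_2|\omega|^2\le T^{C_0}.
\end{equation}

Next, $\partial_tW_y=\eps(W(\alpha+\beta)-2)$ is bounded, because $|W|\le2|U|$ and $|\alpha|+|\beta|\le C/|U|$.
Together with \eqref{V1}, this gives $|\omega_z|\le C_KT$ on $\Pi_t$.
Take $z_*\in\Pi_t$, and put $\delta=|\omega(t,z_*)|$ and $\tau_*=\tau(t,z_*)$.
Then $|\omega|\ge\delta/2$ on a half-disc in $\Pi_t$ with centre $z_*$ and radius $\delta/(2C_KT)\le1$.
On this half-disc $\varrho_2\ge cT^{-4}$ and, for $d$ large, $\tau^{2K}\ge\frac12\tau_*^{2K}$.
Hence \eqref{L2} and $T\le C\tau_*$ give
\begin{equation*}
\delta^4\le C_KT^{C_0+6}\tau_*^{-2K}\le C_K\tau_*^{-12}.
\end{equation*}
For $d$ large it follows that $|\omega|\le\tau^{-2}\le1/(2T)$ on $\Pi_t$, which improves \eqref{boot}.

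Suppose that \eqref{boot} holds up to some time $t$; this is true for $t=0$.
Since $\Re W\ge1/4$, Lemma~\ref{lem:ode} continues $W$ on $\Pi_t$ for a fixed length of time, with $|\omega_t|\le C_K$.
The improved bound then shows that \eqref{boot} holds up to time $t+c_K/T$.
Iterating, we cover all $t\ge0$. This proves Proposition~\ref{prop:main}.

The datum $F(iy)$ is admissible, since $\Re F\ge|F|/2\ge1/2$ and $|F^{(j)}|\le C_j|F|$ on the physical line.
Theorem~\ref{thm:global} now follows from Lemma~\ref{lem:equiv}.
\qed

\section{Long-time asymptotics}\label{sec:asym}

The integer $N$ is now fixed in terms of $\nu$, so that $C_N$ may be written as $C$.

\subsection{Proof of Theorem~\ref{thm:asym}(i)}

We have $|\omega|\le\tau^{-2}=h^2|U|^{-4}$ on $\overline\Hp$.
By \eqref{V1}, \eqref{V2}, \eqref{diff} and Lemma~\ref{lem:res},
\begin{equation}\label{WU}
|W-U|\le Ch^2|U|,\qquad |\alpha[W]\beta[W]-U^{-2}|\le Ch^2|U|^{-2}.
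\end{equation}
Extend $X$ to $\overline\Hp$ by \eqref{recon}, with $X_0(z)=-i\int_0^zF$. Extend $X^\flat$ by \eqref{flat}, with $\zeta=\zeta(t,z)$.
Then $X_t=\eps\alpha\beta$ and $X_z=-iW$.
Since $i\mu=\eps$, differentiation in the variables $(t,\zeta)$ gives $\partial_\zeta X^\flat=-iqU$ and $\partial_tX^\flat=3\eps U^{-2}$.
In the variables $(t,z)$ this means
\begin{equation*}
X^\flat_z=-iU,\qquad X^\flat_t=\eps U^{-2}.
\end{equation*}
In particular, $y\mapsto\Re X^\flat(t,iy)$ is an increasing diffeomorphism of $\Rnum$, so $m^\flat$ is well defined.
By \eqref{WU},
\begin{equation*}
|(\partial_t-2G\partial_z)(X-X^\flat)|\le Ch^2|U|^{-2}=Ch/\tau .
\end{equation*}
Integrating along a characteristic and using $t\le C\tau$, we get $|X-X^\flat|\le Ch$.

Let $h_*=\sup_yh(t,iy)\le CT^{-1/3}$.
Given $x$, define $y$ and $y'$ by $x=\Re X(t,iy)=\Re X^\flat(t,iy')$.
Since $\Re U\ge|U|/2$, the integral of $|U|$ between $y$ and $y'$ is at most $Ch_*$.
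Recall that $X^\flat_y=U$ and $|\partial_y\log U|\le Ch|U|$.
Hence both $X^\flat$ and $\log U$ change by at most $Ch_*$ between these two points.
Comparing \eqref{recon} with \eqref{flat} and using \eqref{WU}, we obtain $|m/m^\flat-1|\le Ch_*$.
\qed

\subsection{Proof of Theorem~\ref{thm:asym}(ii)}

By (i), it suffices to consider $m^\flat$. Constants may now depend on $F$.
Put $\lambda=t^{1/(1+3\gamma)}$ and $\xi_\lambda(\eta)=\zeta(t,i\lambda\eta)/\lambda$.
From $ct\le\tau\le C(1+|\zeta|)^{1+3\gamma}$ we get $|\xi_\lambda|\ge c$ for large $t$.
Thus, uniformly in $\eta$,
\begin{equation*}
\lambda^{-\gamma}U=b\xi_\lambda^\gamma(1+o(1)),\qquad \xi_\lambda=i\eta+2\mu b^{-3}\xi_\lambda^{-3\gamma}+o(1).
\end{equation*}
For bounded $\eta$, the values $\xi_\lambda$ are bounded, and every limit point solves $\xi=i\eta+2\mu b^{-3}\xi^{-3\gamma}$.
By \eqref{signs}, $|\arg(\mu b^{-3}\xi^{-3\gamma})|\le\nu\pi/2$ on $\overline\Hp\setminus\{0\}$.
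Hence the limit point lies in $\Hp$, and it is unique by Lemma~\ref{lem:half}(iii).

It follows that $\xi_\lambda\to\xi$ locally uniformly in $\eta$.
Therefore $\lambda^\gamma/\Re U$ and $\lambda^{-1-\gamma}\Re X^\flat$ converge locally uniformly to the two functions in \eqref{profile}.
The derivatives $\lambda^{-\gamma}\Re U$ of the latter also converge, so $\d x/\d\eta=\Re(b\xi^\gamma)\ge c$, and $\eta\mapsto x$ is a homeomorphism of $\Rnum$.
Finally, $|\xi_\lambda|\ge|\eta|-C$, so that both $\lambda^\gamma/\Re U$ and $M$ are $O(|\eta|^{-\gamma})$ for large $|\eta|$, uniformly in $t$.
The convergence is thus uniform in $x$.
\qed

\section{Blow-up phenomenon}\label{sec:blow}

Let $W_0(y)=F(iy)$ be one-sided, and put $G=\mu F^{-3}$.
By admissibility and the maximum principle, $\inf\Re F>0$ and $|\arg F|\le\pi/2-\delta$ on $\overline\Hp$, for some $\delta>0$.
The infimum over $\overline\Hp$ of the positive harmonic function $\Re W$ equals its infimum on the physical line.
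By Lemma~\ref{lem:ode}, $W$ therefore remains holomorphic in $\Hp$, with $\inf\Re W>0$, for as long as the strong solution exists.

We show that global existence forces an approximate outflow condition on the initial data.

\begin{prop}\label{prop:out}
Let $0<\gamma<1$ and $\eta=\gamma/10$. There is $R_0=R_0(\gamma,\delta)$ with the following property.
Suppose that the solution is global, that $R\ge R_0$, and that $\Re F(r)\ge r^\gamma$ for all real $r\ge R$. Then
\begin{equation*}
\Re G(z_0)\ge-R^{-\eta}|G(z_0)|\quad\text{whenever } \Re z_0\ge R^{1-\eta} \text{ and } |z_0|\le R^{1+\eta}.
\end{equation*}
\end{prop}

\begin{proof}
Constants depend only on $\gamma$ and $\delta$, except in the last paragraph.

\emph{Step 1: the Burgers approximation in the interior.}
Suppose that at some time
\begin{equation}\label{axis}
\Re W(r)\ge\tfrac12r^\gamma\quad\text{for all } r\ge Y_0,
\end{equation}
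where $Y_0\ge1$. For $z$ with $\sigma=\Re z\ge1$, put $Y=Y_0+|z|$, $\rho=\Re W(z)$ and $\kappa=\sigma\rho$.
Lemma~\ref{lem:half}(ii) gives
\begin{equation}\label{lower}
\rho\ge\sigma Y^{\gamma-1}/8 .
\end{equation}
Using this along the vertical line through $z$, we get
\begin{equation*}
|\alpha(z)|,|\beta(z)|\le\int_0^\infty e^{-y(Y+y)^{\gamma-1}/8}\,\d y\le CY .
\end{equation*}
Assume $\kappa\ge1$.
On the vertical segment of half-length $\sigma/2$ centred at $z$, Lemma~\ref{lem:half} gives $\Re W\ge\rho/2$ and $|\partial_z^jW|\le C_j\rho\sigma^{-j}$ for $j\ge1$.
So on this segment $|a_k[W]|\le C/\rho\le CY$ for $k\le2$, and $|\partial_ya_2[W]|\le C\kappa^{-3}$.
By \eqref{tele}, $(W-\partial_y)(\alpha-a_0-a_1-a_2)=\partial_ya_2$, and $\beta$ satisfies a similar equation.
Integrating these equations from the endpoints of the segment to its centre, we obtain
\begin{equation}\label{interior}
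|W_t-2\mu W^{-3}W_z|\le C\big(\sigma^{-3}\rho^{-4}+Ye^{-\kappa/4}\big).
\end{equation}

\emph{Step 2: \eqref{axis} holds at time $t$ with $Y_0=R+t^{1/(1+2\gamma)}$.}
Fix $t$ and this $Y_0$.
As long as \eqref{axis} holds at earlier times, \eqref{interior} and $|W_z|\le\rho/\sigma$ give $|W_t(r)|\le Cr^{-1-2\gamma}$ for $r\ge Y_0$.
Hence $|W(r)-F(r)|\le CtY_0^{-1-2\gamma}\le C$.
For $R_0$ large this improves \eqref{axis} to $\Re W(r)\ge\frac34r^\gamma$.
Since $W-F$ is continuous in time in the supremum norm, the claim follows.

\emph{Step 3: a characteristic that flows inward.}
Suppose that the conclusion fails at $z_0$. Write $F_0=F(z_0)$, $G_0=G(z_0)$ and $\sigma_0=\Re z_0\ge R^{1/2}$.
By Lemma~\ref{lem:half}(ii), $\Re F_0\ge R^{\gamma-2\eta}/4\ge2$.
Let $z(t)$ solve $z'=-2\mu W(t,z)^{-3}$ with $z(0)=z_0$, and consider a time interval on which
\begin{equation}\label{bootchar}
|W(t,z(t))/F_0-1|\le R^{-2\eta}.
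\end{equation}
On this interval, for $R_0$ large,
\begin{equation}\label{speed}
\sigma'\ge R^{-\eta}|G_0|,\qquad |z'|\le3|G_0|,\qquad \rho\ge1,\qquad \rho\asymp|F_0| .
\end{equation}
Thus $t\le R^\eta|F_0|^3\sigma$ and $|z|\le R^{1+\eta}+3R^\eta\sigma$.
Since $R\le\sigma^2$, we get $Y\le C\kappa^3$.
The right-hand side of \eqref{interior} is then at most $C\sigma^{-3}|F_0|^{-4}$, and its left-hand side is $|\frac{\d}{\d t}W(t,z(t))|$.
Using $\d t\le R^\eta|F_0|^3\,\d\sigma$, we find
\begin{equation*}
|W(t,z(t))/F_0-1|\le CR^\eta|F_0|^{-2}\sigma_0^{-2}\le CR^{\eta-1}.
\end{equation*}
This improves \eqref{bootchar}. Hence $z(t)$ exists, and \eqref{bootchar} and \eqref{speed} hold, for all $t\ge0$.

Now allow constants to depend on $z_0$, $F$ and $R$.
By \eqref{speed}, $\sigma\ge ct$ and $Y\le C(1+t)$.
So \eqref{lower} gives $\Re W(t,z(t))\to\infty$, which contradicts \eqref{bootchar}.
\end{proof}

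\subsection{Proof of Theorem~\ref{thm:blow}}

(i) By \eqref{Lp}, the bounded subharmonic function $|G|^{1/2}$ has boundary values in $L^2(\Rnum)$. Hence
\begin{equation}\label{small}
|G(r)|^{1/2}\le\frac1\pi\int_\Rnum\frac{r\,|G(iy)|^{1/2}}{r^2+y^2}\,\d y=o(r^{-1/2})\quad\text{as } r\to\infty .
\end{equation}
In particular, $\Re F(r)\ge r^{1/3}$ for large $r$.
Suppose that the solution is global. Then Proposition~\ref{prop:out} applies with $\gamma=\frac13$ for all large $R$.

Consider the segment $\Re z=R^{1-\eta}$, $|\Im z|\le\frac12R^{1+\eta}$.
On it, a suitable branch $\vartheta$ of $\arg G$ satisfies $|\vartheta|\le\pi/2+2R^{-\eta}$. On all of $\Hp$, this branch satisfies $|\vartheta|\le4\pi$.
We differentiate the Poisson formula for $\vartheta$ in the half-plane $\Re z>R^{1-\eta}$ at the point $z=R$. With $a=R-R^{1-\eta}$, the Cauchy-Riemann equations give
\begin{equation*}
\Big|\frac{\d}{\d R}\log|G(R)|\Big|=|\vartheta_y(R)|
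\le\frac1\pi\int_\Rnum\frac{2a|y|}{(a^2+y^2)^2}\,|\vartheta(R^{1-\eta}+iy)|\,\d y
\le\frac{1+CR^{-\eta}}R .
\end{equation*}
Integration yields $|G(R)|\ge c/R$ for large $R$, which contradicts \eqref{small}.

(ii) Let $\Re G(z_1)<0$ with $z_1\in\Hp$, and let $\Re F(r)\ge cr^\gamma$ for $r\ge r_1>0$.
Define $\lambda$ and $A$ by $A=\lambda^\gamma/c$ and $A\lambda=\Lambda$.
The symmetry \eqref{scale} takes the datum $F(z/\Lambda)$ to $AF(z/\lambda)$, whose real part is at least $r^\gamma$ at all $r\ge R:=\lambda r_1$.
For large $\Lambda$, the point $z_0=\lambda z_1$ violates the conclusion of Proposition~\ref{prop:out}. So the solution is not global.
\qed

\section{Perturbations of plane waves}\label{sec:per}

Constants in this section depend on $L$ and $\theta$.
Periodicity in $y$ is preserved by \eqref{W}, and so is the mean value $L$, because $\alpha-\beta=(\alpha\beta)_y$.
On a fixed vertical line write $w=W-L=\sum_{k\ne0}w_ke^{-iky}$. Let $w_\pm$ be the parts with $\pm k>0$, and put $\|w\|_j=\sum(1+|k|)^j|w_k|$.

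\begin{lemm}\label{lem:per}
There are $c>0$ and $0<\delta_1<\frac12\Re L$ such that \eqref{W} is a Lipschitz ODE in the ball $\|w\|_0<\delta_1$, and in this ball
\begin{equation}\label{mono}
\frac{\d}{\d t}\|w_+\|_0\le-c\|w_+\|_{-1},\qquad \frac{\d}{\d t}\|w_-\|_0\ge c\|w_-\|_{-1}
\end{equation}
for almost every $t$. If $w_-=0$ initially, then $w_-$ remains zero.
\end{lemm}

\begin{proof}
Write $\alpha=L^{-1}+g_-$ and $\beta=L^{-1}+g_+$, so that
\begin{equation*}
g_\pm=-(L\pm\partial_y)^{-1}(w/L+wg_\pm).
\end{equation*}
The operators $(L\pm\partial_y)^{-1}$ gain one derivative in the norms $\|\cdot\|_j$, and $\|fg\|_{-1}\le\|f\|_{-1}\|g\|_1$.
For small $w$ and $\tilde w$, iteration therefore gives $\|g_\pm\|_1\le C\|w\|_0$ and $\|g_\pm-\tilde g_\pm\|_0\le C\|w-\tilde w\|_{-1}$.
Equation \eqref{W} becomes
\begin{equation*}
w_k'=-\psi(k)w_k+\mathcal N(w)_k,\qquad \psi(k)=\frac{2\mu k}{L(L^2+k^2)},
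\end{equation*}
where $\mathcal N(w)=\eps(L+\partial_y)^{-1}(wg_+)-\eps(L-\partial_y)^{-1}(wg_-)$ satisfies
\begin{equation*}
\|\mathcal N(w)-\mathcal N(\tilde w)\|_0\le C\delta_1\|w-\tilde w\|_{-1}.
\end{equation*}
If $w$ has modes of only one sign, then so does $\mathcal N(w)$.
Taking $\tilde w=w_\mp$, we get $\|\mathcal N(w)_\pm\|_0\le C\delta_1\|w_\pm\|_{-1}$.
Finally, $\Re(\mu\bar L^3)>0$ and $\Re(\mu\bar L)>0$ imply $\mathrm{sgn}(k)\,\Re\psi(k)\ge2c/(1+|k|)$ for some $c>0$.
This gives \eqref{mono} when $\delta_1$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:per}}

Take $\delta=\delta_1/4$, and choose $b$ so large that
\begin{equation*}
(2\Re L+\delta)\sum_{k>0}(1+k)e^{-bk}\le\delta .
\end{equation*}
If $c_k=0$ for all $k<0$, we apply Lemma~\ref{lem:per} on the physical line. It gives $\|w\|_0\le\delta$ for all time, so the solution is global.

Now suppose that $c_k\ne0$ for some $k<0$.
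The datum extends holomorphically to the strip $-b\le\Re z\le0$, and we apply Lemma~\ref{lem:per} on the line $\Re z=-b$.
As long as the solution exists in the strip, its coefficients on this line are $w_k=c_k(t)e^{bk}$, where $c_k(t)$ are those on the physical line.
While $\|w\|_0<\delta_1$, the first inequality in \eqref{mono} gives $\|w_+\|_0\le\delta$.
Positivity of $\Re W$ on the physical line gives
\begin{equation*}
|c_{-k}(t)+\overline{c_k(t)}|\le2\Re L .
\end{equation*}
Hence $|c_{-k}(t)|\le2\Re L+\delta$ for $k>0$, and so $\|w_-\|_1\le\delta$.

Thus $\|w\|_0\le\delta_1/2$, initially and afterwards, and $\Re W\ge\frac12\Re L$ on the line $\Re z=-b$.
By the minimum principle and Lemma~\ref{lem:ode}, the solution exists in the strip, with these bounds, for all $t<T^*$.
The second inequality in \eqref{mono} and the Cauchy-Schwarz inequality now give
\begin{equation*}
\frac{\d}{\d t}\|w_-\|_0\ge c\,\frac{\|w_-\|_0^2}{\|w_-\|_1}\ge\frac c\delta\|w_-\|_0^2 .
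\end{equation*}
Since $\|w_-\|_0$ is initially positive and stays below $\delta$, we conclude that $T^*<\infty$.
\qed

\section{Concluding remarks and open problems}\label{sec:conclude}

We have shown that every equation in the family \eqref{eq} has an infinite-dimensional set of global smooth solutions vanishing at infinity, and we have determined their long-time asymptotics.
These solutions are necessarily complex, so the results make no claim about the real mCH equation.

The proof of Proposition~\ref{prop:out} works for any $\eps$ of modulus one.
Time reversal replaces $\eps$ by $-\eps$ and $G$ by $-G$. Hence the solutions in Theorem~\ref{thm:asym}(ii) blow up backward in time.

Up to a rotation of the half-plane, the function $\xi$ in \eqref{profile} is the reciprocal Cauchy transform of a free stable law of index $1+3\gamma$ \cite{BerVoi}.
The threshold $p=4$ corresponds to the largest possible index $2$, that of the semicircle law.

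One-sided data are special, and the threshold in Corollary~\ref{cor} is proved only within this class.
Theorem~\ref{thm:per} suggests that some such restriction is unavoidable for global existence.
We have not proved that $m_0\in L^4$ implies blow-up for arbitrary nonzero data, and we have not treated the endpoint $\nu=1$ in Theorem~\ref{thm:global}.
The stability of peakons, also raised in \cite{AHQ}, is not addressed here.

\appendix
\section{Estimates in a half-plane}

The first lemma consists of the Schwarz-Pick lemma, Harnack's inequality and their standard consequences; see \cite[Chapter~I]{Gar}.

\begin{lemm}\label{lem:half}
Let $g$ be holomorphic in $\Hp$ with $\Re g>0$, and let $z\in\Hp$ and $\sigma=\Re z$.

{\rm(i)} For $j\ge1$, $|g^{(j)}(z)|\le C_j\sigma^{-j}\Re g(z)$, with $C_1=1$.

{\rm(ii)} We have $\Re g(z)\ge\sigma\,\Re g(r)/(4r)$ for real $r\ge|z|$, and $\frac12\le\Re g(z+iy)/\Re g(z)\le2$ for $|y|\le\sigma/2$.

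{\rm(iii)} Unless $g$ is the identity, it has at most one fixed point. It has one if $g(\Hp)$ is relatively compact in $\Hp$.
\end{lemm}

The next lemma is used with $b=|U|$.

\begin{lemm}\label{lem:res}
Let $b\geq1$ and $\varpi>0$ be locally Lipschitz on $\Rnum$, with $|\partial_y\log\varpi|+|\partial_y\log b|\le b/8$.
Let $V$ be continuous with $\Re V\ge b/4$.
For bounded continuous $f$, the bounded solution $g$ of $(V\pm\partial_y)g=f$ satisfies
\begin{equation*}
\|\varpi bg\|_{L^p}\le8\|\varpi f\|_{L^p},\qquad p=2,\infty .
\end{equation*}
\end{lemm}

\begin{proof}
Use the variable $\eta=\int_0^yb$.
Variation of constants bounds $|g|$ by the convolution of $|f|/b$ with $e^{-|\eta|/4}$ restricted to a half-line.
The logarithm of $\varpi b^{1-1/p}$ has Lipschitz constant at most $1/8$ in $\eta$.
Multiply by this weight and apply Young's inequality in $L^p(\d\eta)$.
\end{proof}

\begin{lemm}\label{lem:green}
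Let $\Pi$ be a closed right half-plane, and let $f$ be holomorphic in its interior, with $f$ and $f_z$ continuous on $\Pi$.
Let $\varpi>0$ be locally Lipschitz, with $\varpi|ff_z|$ integrable on $\Pi$. If the integrals below are finite, then
\begin{equation*}
\int_\Pi\varpi|f_z|^2\le\int_{\partial\Pi}\varpi|f||f_z|\,\d y+\int_\Pi\varpi|\nabla\log\varpi|^2|f|^2 .
\end{equation*}
\end{lemm}

\begin{proof}
Since $|f_z|^2=\partial_{\bar z}(f_z\bar f)$, the left-hand side equals $-\frac12\int_{\partial\Pi}\varpi f_z\bar f\,\d y-\int_\Pi(\partial_{\bar z}\varpi)f_z\bar f$.
The last integral is at most $\frac12\int\varpi|f_z|^2+\frac12\int\varpi|\nabla\log\varpi|^2|f|^2$ in modulus.
\end{proof}

\end{document}
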